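\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title[Products of $n$-linear Hilbert transform symbols]{A short proof of Muscalu's theorem on products of $n$-linear Hilbert transform symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muscalu showed that for $n\geq 4$ a product of two or more generic symbols of $n$-linear Hilbert transform type defines an operator with no $L^p$ estimates of H\"older type. We give a short proof of the full theorem. On Gaussians, the value of the two-factor operator at the origin is exactly an arcsine, which becomes unbounded when the variances are allowed to be complex. An $L^p$ estimate, for any $p>0$, would keep this value bounded by subharmonicity. No principal values or oscillatory integral estimates are needed.
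\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$ and write $\widehat g(\xi)=\int g(t)e^{-2\pi i t\xi}\,dt$. A bounded measurable symbol $m$ on $\R^n$ acts on $n$-tuples $f=(f_1,\dots,f_n)$ of Schwartz functions on the line by
\[
T_mf(x)=\int_{\R^n} m(\xi)\prod_{j=1}^n\widehat{f_j}(\xi_j)\,e^{2\pi i x(\xi_1+\dots+\xi_n)}\,d\xi .
\]
For $m=1$ this is the pointwise product, and so one asks for inequalities
\begin{equation}\label{holder}
\|T_mf\|_p\leq C\,\|f_1\|_{p_1}\cdots\|f_n\|_{p_n}.
\end{equation}
They are said to be of \emph{H\"older type} when $1<p_j\leq\infty$, $0<p<\infty$ and $1/p=\sum_j 1/p_j$.

Given $\vec\alpha_1,\dots,\vec\alpha_k\in\R^{n-1}$, put $v_l=(1,\vec\alpha_l)\in\R^n$ and let $nHT_{\vec\alpha_1,\dots,\vec\alpha_k}$ be the operator with symbol
\[
m_k(\xi)=\prod_{l=1}^k\sgn(v_l\cdot\xi).
\]
The case $k=1$ is the $n$-linear Hilbert transform. Lacey and Thiele \cite{lt1,lt2} proved estimates of H\"older type for $n=2$. For $n=3$ and slopes $1,2,3$, estimates appear in the recent preprints \cite{openai,hu}. For $k\geq2$ there is the following negative result, Theorem 1.2 of \cite{muscalu}.

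\begin{theorem}[Muscalu]\label{main}
If $n\geq4$, $k\geq 2$ and $\vec\alpha_1,\dots,\vec\alpha_k$ are generic, then no estimate of H\"older type holds for $nHT_{\vec\alpha_1,\dots,\vec\alpha_k}$.
\end{theorem}

Here \emph{generic} means outside the zero set of a nonzero polynomial, which is specified in Section \ref{s6}. Muscalu used the theorem to show that the positive results of \cite{mtt2}, on Mikhlin symbols singular along a subspace, do not extend to all non-degenerate hyperplanes. Kesler \cite{kesler} later found further counterexamples of this kind, using sums of wave packets.

The proof in \cite{muscalu} inserts truncated chirps into the principal value kernel of the operator. After removing the smooth cutoffs, it bounds a main oscillatory integral over a cube from below, and a remainder over the rest of a convex body from above. This covers $n\geq5$. For $n=4$ a formal computation is given, and the details are left to the reader.

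We replace these estimates by one exact formula, which treats all $n\geq4$ and all exponents together. Set
\[
K_p(m)=\sup\big\{\|T_mf\|_{L^p([-1,1])}:\ f_j \text{ Schwartz},\ |f_j(x)|=e^{-\pi x^2}\text{ for all } j,x\big\}.
\]
Any inequality \eqref{holder} makes $K_p(m)$ finite. For $a,b\in\R^n$, let $a^2$, $ab$, $b^2$ denote the coordinatewise products, which are again vectors in $\R^n$. Theorem \ref{main} will be deduced from the next statement.

\begin{proposition}\label{prop}
Suppose that $ab\notin\spn(a,b,a^2)$, and let $m(\xi)=\sgn(a\cdot\xi)\sgn(b\cdot\xi)$. Then $K_p(m)=\infty$ for every $0<p<\infty$.
\end{proposition}

Several ingredients are borrowed. The quadratic phases and the linear conditions on their coefficients are those of \cite[Section 6]{muscalu}, and such examples go back to \cite{fefferman,mtt1,mptt}. The passage from two factors to $k$ factors is a limiting form of an observation that \cite{muscalu} credits to Thiele. The arcsine formula, which we reprove, is Sheppard's \cite{sheppard} and is also known as Grothendieck's identity. Testing multipliers on complex Gaussians is classical; see \cite{hormander}. The contribution of this note is to continue Sheppard's formula analytically and to play it against subharmonicity. Apart from the Fourier transform of a Gaussian, the tools are the identity theorem and the subharmonicity of $|H|^p$ for holomorphic $H$.

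Section \ref{s2} explains the idea. Sections \ref{s3}--\ref{s5} prove Proposition \ref{prop}, and Section \ref{s6} deduces Theorem \ref{main}.

\section{A heuristic argument}\label{s2}

This section is only motivation. If $f_j(x)=e^{-\pi z_jx^2}$ with $z_j>0$, then $T_mf(0)$ is the correlation between the signs of two Gaussian random variables. Hence
\[
T_mf(0)=\frac2\pi\arcsin\rho,\qquad \rho=\frac{z\cdot ab}{\sqrt{(z\cdot a^2)(z\cdot b^2)}}.
\]
Cauchy--Schwarz gives $|\rho|\leq1$ for positive $z_j$, but not for complex ones. Take $z_j=1+i\lambda c_j$, which leaves $|f_j|$ unchanged. If $c\cdot a^2=0$ and $c\cdot ab=1$, then $|\rho|\gtrsim\lambda^{1/2}$, and the arcsine should have size $\log\lambda$.

A large value at one point does not yet contradict \eqref{holder}. However, translating the chirps $e^{-\pi i\lambda c_jx^2}$ modulates them in the direction $c$, and the symbol does not see this if $c\cdot a=c\cdot b=0$. The output should then be large on a set of fixed size. We have put four linear conditions on $c$, which explains the hypothesis $n\geq4$.

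\section{Proof of Proposition \ref{prop}}\label{s3}

The hypothesis implies $a,b\neq0$ and provides $c\in\R^n$ with
\begin{equation}\label{c}
c\cdot a=c\cdot b=c\cdot a^2=0,\qquad c\cdot ab=1.
\end{equation}
Put $\gamma=c\cdot b^2$. For $w$ in the strip $S=\{w\in\C:|\re w|<1/\max_j|c_j|\}$, the numbers $z_j=1+c_jw$ have positive real part. For $w\in S$ and $\zeta\in\C$ define
\[
f_j^{w,\zeta}(t)=e^{-\pi z_jt^2+2\pi\zeta t},\qquad F(w,\zeta)=T_mf^{w,\zeta}(0).
\]
Taking the Fourier transform of each Gaussian, with the principal square root, we get
\begin{equation}\label{F}
F(w,\zeta)=\int_{\R^n}m(\xi)\prod_{j=1}^n z_j^{-1/2}e^{-\pi(\xi_j+i\zeta)^2/z_j}\,d\xi .
\end{equation}
On each compact subset of $S\times\C$ the numbers $\re(1/z_j)$ have a positive lower bound, so the integrand is $O(e^{-\delta|\xi|^2})$ for some $\delta>0$. Thus $F$ is holomorphic in each variable.

\begin{lemma}\label{lower}
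There is a constant $C>0$ such that $|F(i\lambda,0)|\geq\frac1\pi\log(\lambda/C)$ for all $\lambda\geq1$.
\end{lemma}

\begin{lemma}\label{upper}
For all $\lambda\in\R$ and $0<p<\infty$, we have $|F(i\lambda,0)|\leq e^{\pi n}K_p(m)$.
\end{lemma}

Letting $\lambda\to\infty$ in the two lemmas gives Proposition \ref{prop}. \qed

\section{The logarithmic lower bound}\label{s4}

\begin{proof}[Proof of Lemma \ref{lower}]
First let $w\in S$ be real, so that $z_j>0$. Set $A=(a_j\sqrt{z_j})_j$ and $B=(b_j\sqrt{z_j})_j$. The substitution $\xi_j=\sqrt{z_j}\,\eta_j$ in \eqref{F} gives
\[
F(w,0)=\int_{\R^n}\sgn(A\cdot\eta)\sgn(B\cdot\eta)\,e^{-\pi|\eta|^2}\,d\eta .
\]
Let $\theta\in[0,\pi]$ be the angle between $A$ and $B$. The Gaussian measure projects to a rotation invariant probability measure on a plane containing $A$ and $B$. In that plane, the two signs disagree on two sectors of opening $\theta$ and agree almost everywhere else. Therefore $F(w,0)=1-2\theta/\pi$, and
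\[
\sin\Big(\frac\pi2F(w,0)\Big)=\cos\theta=\frac{A\cdot B}{|A|\,|B|}.
\]
By \eqref{c} we have $|A|^2=|a|^2$, $|B|^2=|b|^2+\gamma w$ and $A\cdot B=a\cdot b+w$. Hence
\begin{equation}\label{identity}
|a|^2\big(|b|^2+\gamma w\big)\sin^2\Big(\frac\pi2F(w,0)\Big)=(a\cdot b+w)^2 .
\end{equation}
Both sides are holomorphic in $S$, so \eqref{identity} holds throughout $S$. Take $w=i\lambda$ with $\lambda\geq1$, and use $|\sin s|\leq e^{|s|}$ for $s\in\C$. This yields
\[
|a|^2\big(|b|^2+|\gamma|\big)\,\lambda\,e^{\pi|F(i\lambda,0)|}\geq\lambda^2,
\]
which is the claim with $C=|a|^2(|b|^2+|\gamma|)$.
\end{proof}

\section{The uniform upper bound}\label{s5}

For $u\in\R^n$ let $M_uf=(e^{2\pi iu_jt}f_j(t))_j$. For every bounded symbol $\sigma$, the definition gives
\begin{equation}\label{sym}
T_\sigma f(x)=T_\sigma\big(f(x+\cdot)\big)(0),\qquad |T_\sigma M_uf(x)|=|T_{\sigma(\cdot+u)}f(x)|.
\end{equation}

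\begin{proof}[Proof of Lemma \ref{upper}]
Let $x,y\in\R$. Expanding the square, we find
\[
f_j^{i\lambda,iy}(x+t)=f_j^{i\lambda,iy}(x)\;e^{-2\pi i\lambda xc_jt}\;f_j^{i\lambda,\,iy-x}(t).
\]
The first factor on the right is independent of $t$ and has modulus $e^{-\pi x^2}$. The second is the modulation by $u=-\lambda xc$, and $m(\cdot+u)=m$ by \eqref{c}. So \eqref{sym} gives
\[
|T_mf^{i\lambda,iy}(x)|=e^{-\pi nx^2}\,|F(i\lambda,iy-x)|.
\]
The tuple $f^{i\lambda,iy}$ is admissible in the definition of $K_p(m)$, whence
\[
\int_{-1}^1|F(i\lambda,iy-x)|^p\,dx\leq e^{\pi np}K_p(m)^p\qquad\text{for every }y\in\R.
\]
If $H$ is entire and $p>0$, then $|H|^p$ is subharmonic \cite[Chapter 17]{rudin}, so $|H(0)|^p$ is at most the average of $|H|^p$ over the unit disc. Apply this to $H=F(i\lambda,\cdot)$ and enlarge the disc to a square:
\[
|F(i\lambda,0)|^p\leq\frac1\pi\int_{-1}^1\int_{-1}^1|F(i\lambda,iy-x)|^p\,dx\,dy\leq e^{\pi np}K_p(m)^p .\qedhere
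\]
\end{proof}

\section{End of the proof and further remarks}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a=v_1$ and $b=v_2$, so that $m=m_2$. The only conditions we need are
\begin{equation}\label{generic}
ab\notin\spn(a,b,a^2),\qquad v_l\notin\spn(a,b)\quad(3\leq l\leq k).
\end{equation}
They are generic when $n\geq4$. Indeed, they hold wherever the polynomial
\[
\det(a,b,a^2,ab)\prod_{l=3}^k\det(a,b,v_l)
\]
in $\vec\alpha_1,\dots,\vec\alpha_k$ is nonzero, the determinants being formed from the first four and the first three coordinates respectively. By Vandermonde's formula it is nonzero at $a_j=j$, $b_j=j^3$, $(v_l)_j=j^2$.

Assume \eqref{generic}. No real vector space is a finite union of proper subspaces, so there is $u$ orthogonal to $a$ and $b$ with $u\cdot v_l\neq0$ for $3\leq l\leq k$. As $R\to\infty$, the symbols $m_k(\cdot+Ru)$ converge pointwise to $\pm m$, with a fixed sign. By \eqref{sym} and dominated convergence, $|T_{m_k}M_{Ru}f|\to|T_mf|$ uniformly on $\R$ for each Schwartz tuple $f$. Modulation preserves $|f_j|$, so Proposition \ref{prop} gives
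\[
K_p(m_k)\geq K_p(m)=\infty\qquad(0<p<\infty).
\]
Thus \eqref{holder} fails for $m_k$, whatever the exponents $p_1,\dots,p_n$.
\end{proof}

The proof used no relation between the exponents. It also rules out weak type estimates, since $L^{p,\infty}([-1,1])$ embeds in $L^{p/2}([-1,1])$.

Proposition \ref{prop} holds as well for the indicator function of the wedge $\{a\cdot\xi>0,\ b\cdot\xi>0\}$. Lemma \ref{upper} is unchanged, because this symbol is also invariant along $c$. The even part of the symbol is $(1+m)/4$ almost everywhere, so $F(w,0)$ is replaced by $(1+F(w,0))/4$, which is still unbounded on the imaginary axis.

Finally, Proposition \ref{prop} applies to certain pairs in $\R^3$, such as $a=(1,2,3)$ and $b=(1,4,9)$. For generic pairs in $\R^3$ the vectors $a,b,a^2$ span the whole space, and the argument gives no information. It also says nothing about $k=1$.

\end{document}
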